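\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\area}{{\rm area}}
\newcommand{\sys}{{\rm sys}}
\newcommand{\scg}{{\rm scg}}
\newcommand{\length}{{\rm length}}
\newcommand{\can}{{\rm can}}
\newcommand{\cf}{{\it cf.}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Non-extremality of the round sphere]{The round sphere is not $C^1$-locally extremal for the length of the shortest closed geodesic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The round sphere is known to maximize the length of the shortest closed geodesic among the $C^2$-nearby Riemannian metrics of the same area. We show that this fails in the $C^1$-topology, hence in the Lipschitz topology, where the Calabi-Croke sphere is locally extremal. Among reversible Finsler metrics, we prove that no smooth sphere is a local extremum for the Lipschitz topology, and we find the optimal inequality around the Calabi-Croke sphere.
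\end{abstract}

\maketitle

\section{Introduction}

Denote by $\scg(S^2,g)$ the least length of a nontrivial closed geodesic of a Riemannian sphere. C.~Croke~\cite{cro88} discovered that the quotient $\area/\scg^2$ is bounded away from zero, and R.~Rotman~\cite{rot06} obtained the lower bound~$\frac1{32}$. Two metrics stand out in this problem. The Calabi-Croke sphere, which is the double of a flat equilateral triangle, has quotient~$\frac{1}{2\sqrt3}$ and is conjectured to be optimal. The round sphere~$g_\can$ has quotient~$\frac1\pi$.

The first one is a local minimum, by the work of F.~Balacheff~\cite{bal10} and S.~Sabourau~\cite{sab10}. According to~\cite[Section~10]{sab10}, this holds among spheres with conical singularities even for the Lipschitz topology, which involves no derivative of the metric.

Whether the second one is also a local minimum was asked in~\cite{bal06} and again in~\cite{sab10}. For the $C^2$-topology, the answer is positive: A.~Abbondandolo, B.~Bramham, U.~Hryniewicz and P.~Salom\~ao~\cite{ABHS17} proved that
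\begin{equation} \label{eq:pi}
\area(S^2,g) \geq \frac1\pi \, \scg(S^2,g)^2
\end{equation}
when the curvature of~$g$ is positive and sufficiently pinched. The same inequality holds near every Zoll metric and for all spheres of revolution, \cf~\cite{ABHS18,ABHS21}. To our knowledge, the question remained open for the weaker topologies, which are the natural ones for a problem about lengths and areas. \\

Our main result answers it in the negative.

\begin{theorem} \label{theo:main}
There exist smooth Riemannian metrics~$g$ on~$S^2$, arbitrarily close to the round metric in the $C^1$-topology, such that
$$
\area(S^2,g) < \frac1\pi \, \scg(S^2,g)^2.
$$
\end{theorem}

The diastoles over the loop space and over the one-cycle space are at least~$\scg$, so the round sphere is not a $C^1$-local extremum for them either. \\

The proof has three parts:
\begin{enumerate}
\item a formula for the length of a closed geodesic in terms of the motion of an associated great circle;
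\item a periodic function with mean zero for which a certain action in three variables has only positive critical values;
\item inversions of the Radon and Funk transforms, which realize this action by thin corrugations along three meridians.
\end{enumerate}

The underlying principle comes from~\cite{ABHS18}: an area-preserving map may have a negative Calabi invariant while all its fixed points have nonnegative action. It is used there to build contact forms with a large systolic ratio. The difficulty here is to produce such a map with a Riemannian metric, that is, with functions on the sphere instead of its unit tangent bundle. The use of the Funk transform to adjust the lengths of closed geodesics is classical, \cf~\cite{gui76}. \\

For Finsler metrics, a different construction gives more. All our Finsler metrics are reversible and strongly convex, and $\area$ stands for the Holmes-Thompson area. J.-C.~\'Alvarez Paiva and F.~Balacheff~\cite{APB} showed that a smooth local extremum must be Zoll, and Zoll metrics are local extrema for the $C^3$-topology~\cite{ABHS18}.

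\begin{theorem} \label{theo:finsler}
Let $F_0$ be a smooth Finsler metric on~$S^2$ and $\rho>0$. There is a smooth Finsler metric~$F$ with $(1-\rho)F_0 \leq F \leq (1+\rho)F_0$ whose quotient $\area/\scg^2$ is strictly less than that of~$F_0$.
\end{theorem}

Local extrema for the Lipschitz topology are therefore singular. The next result describes what happens at the Calabi-Croke sphere. As in~\cite{sab10}, closed geodesics are subject to no condition at its three vertices.

\begin{theorem} \label{theo:CC}
Every Finsler metric~$F$ on the Calabi-Croke sphere which is smooth away from the vertices and bi-Lipschitz to the flat metric satisfies
$$
\area(S^2,F) \geq \frac{3}{4\pi} \, \scg(S^2,F)^2.
$$
The constant is optimal in this class.
\end{theorem}

This replaces the constant~$\frac{2}{3\pi}$ of~\cite[Theorem~1.2]{sab10}. That constant comes from a parallelogram norm which does not descend to the sphere, as observed in~\cite{JS}. \\

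We do not settle the Calabi-Croke conjecture: the metrics of Theorem~\ref{theo:main} have a quotient close to~$\frac1\pi$. Nor do we treat the Riemannian problem in the H\"older topologies between $C^1$ and~$C^2$, or near the other Zoll metrics. \\

Sections~\ref{sec:geod} to~\ref{sec:construct} contain, in this order, the three parts listed above. The closed geodesics of the resulting metrics are analyzed in Section~\ref{sec:closed}, and Theorem~\ref{theo:main} is deduced in Section~\ref{sec:proof}. The last two sections are devoted to Theorems~\ref{theo:finsler} and~\ref{theo:CC}.

\section{Geodesics as moving great circles} \label{sec:geod}

Let $s \in \R/2\pi\Z$ be the longitude and $\vartheta$ be the latitude on the unit sphere, and put $y=\tan\vartheta$. Given a smooth function~$u$ on~$S^2$ with $|u| \leq \frac14$, let $g_u$ be the metric whose dual quadratic form is $|\xi|_\can^2 - 2u \, \xi(\partial_s)^2$. It is smooth on the whole sphere, and it tends to~$g_\can$ in the $C^1$-topology when $\|u\|_{C^1}$ tends to zero. Away from the poles,
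$$
g_u = d\vartheta^2 + \frac{ds^2}{m}, \qquad \mbox{where } m = 1+y^2-2u.
$$

The geodesic flow has Hamiltonian $\frac12(p_\vartheta^2+m p_s^2)$, and $\dot p_s = u_s p_s^2$. Hence $p_s$ vanishes either identically or nowhere along a geodesic. In the first case, the geodesic is a great circle through the poles and has length~$2\pi$. In the second case, it avoids the poles, and we orient it so that $p_s>0$. It can then be parametrized by~$s$. Setting $q=p_\vartheta/p_s$ and $\omega=(1+y^2)/m$, Hamilton's equations become
\begin{equation} \label{eq:ham}
y' = \omega q, \qquad q' = -\omega(y-u_y) - \frac{q \, u_s}{m}.
\end{equation}

Introduce the vectors $e=(\cos s,\sin s)$ and $e^\perp=(-\sin s,\cos s)$, and let
$$
\zeta = y \, e + q \, e^\perp \in \R^2, \qquad N = \sqrt{1+|\zeta|^2} = \sqrt{1+y^2+q^2}.
$$
When $u=0$, the point~$\zeta$ is constant along the geodesic, which is the great circle $C_\zeta$ of equation $y=\langle\zeta,e\rangle$. Thus $\zeta$ is a coordinate on the space of great circles missing the poles. In general, \eqref{eq:ham} gives
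\begin{equation} \label{eq:zeta}
\zeta' = (\omega-1)(q\,e - y\,e^\perp) + \Big(\omega u_y - \frac{q\,u_s}{m}\Big) e^\perp.
\end{equation}
Since $\omega-1=2u/m$, it follows that
\begin{equation} \label{eq:speed}
|\zeta'| \leq C N (|u|+|du|)
\end{equation}
for a universal constant~$C$.

Writing $\zeta=(\zeta_1,\zeta_2)$, we define
$$
\beta = \frac{\zeta_1 d\zeta_2 - \zeta_2 d\zeta_1}{N(N+1)}, \qquad \mbox{so that} \quad d\beta = \frac{d\zeta_1 \wedge d\zeta_2}{N^3} \quad \mbox{and} \quad |\beta| \leq \frac{|d\zeta|}{N}.
$$

\begin{lemma} \label{lem:length}
A closed geodesic~$\gamma$ of~$g_u$ with $p_s>0$, winding $n$ times around the polar axis, satisfies
$$
\length(\gamma) = 2\pi n - \oint_\zeta \beta + \int_0^{2\pi n} \frac{u+O(u^2)}{N(1+y^2)} \, ds,
$$
where the implied constant is universal.
\end{lemma}

\begin{proof}
At unit speed, $p_s=(N^2-2u)^{-1/2}$ and the length is the integral of $p_s(q\,d\vartheta+ds)$. We compare this form with $\alpha=(q\,d\vartheta+ds)/N$. Along~$\gamma$, we have $q\,d\vartheta+ds=\frac{N^2-2u}{m}\,ds$. Therefore,
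$$
\length(\gamma) - \oint\alpha = \int \Big(\frac{1}{\sqrt{N^2-2u}}-\frac1N\Big)\frac{N^2-2u}{m}\,ds = \int \frac{u+O(u^2)}{N(1+y^2)}\,ds.
$$

Now $\alpha$ is the Liouville form of the round metric. In the coordinates $(\zeta,s)$, the orbits of the round geodesic flow are the circles $\zeta=\mbox{const}$, so $d\alpha$ is the pull-back of a two-form on the $\zeta$-plane. On the section $s=0$, where $\zeta=(y,q)$, we find
$$
d\alpha = d(q/N) \wedge d\vartheta = -N^{-3}\,dy\wedge dq = -d\beta.
$$
Thus $\alpha+\beta$ is closed. Its period along a circle $\zeta=\mbox{const}$ is~$2\pi$, whence $\oint\alpha=2\pi n-\oint\beta$.
\end{proof}

\section{A periodic profile} \label{sec:profile}

The gain in Theorem~\ref{theo:main} originates in the following lemma. Its hypotheses describe the critical points of the function $\sum\varphi(t_j)-\frac12(\sum t_j)^2$ on~$\R^3$.

\begin{lemma} \label{lem:profile}
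There is a smooth function $\varphi:\R/\Z\to\R$ with mean zero and the following property. If $t_1,t_2,t_3\in\R/\Z$ and $Z\in\R$ satisfy
\begin{equation} \label{eq:crit}
\varphi'(t_1)=\varphi'(t_2)=\varphi'(t_3)=Z \quad \mbox{and} \quad t_1+t_2+t_3 \equiv Z \pmod 1,
\end{equation}
then
$$
\varphi(t_1)+\varphi(t_2)+\varphi(t_3)-\tfrac12 Z^2 \geq \tfrac1{100}.
$$
\end{lemma}

\begin{proof}
Consider first the Lipschitz periodic function defined by
$$
\varphi_0(\tfrac12+x)=\tfrac12(3x^2+x^4) \quad \mbox{for } |x|\leq\tfrac12.
$$
Its mean is~$\frac{21}{160}$. It has a corner at $t=0$, where its value is~$\frac{13}{32}$ and where we allow $\varphi_0'$ to take any value in $[-\frac74,\frac74]$.

Take a solution of~\eqref{eq:crit} for~$\varphi_0$, and let $E=\sum\varphi_0(t_j)-\frac12Z^2$. Since $x\mapsto 3x+2x^3$ is injective, the nonzero~$t_j$ are all equal to the same point $\frac12+x$, with $|x|<\frac12$ and $Z=3x+2x^3$. Let $k$ be the number of the~$t_j$ equal to zero.
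\begin{itemize}
\item If $k=0$, the congruence reads $2x^3\equiv\frac12$, which is impossible.
\item If $k=1$, it reads $x+2x^3\equiv0$. Then $x=0$ and $E=\frac{13}{32}$.
\item If $k=2$, it reads $2x+2x^3\equiv\frac12$. Then $2x+2x^3=\pm\frac12$, so $|x|<\frac14$ and $|Z|<\frac34$. Hence $E\geq\frac{26}{32}-\frac{9}{32}$.
\item If $k=3$, then $Z\in\{-1,0,1\}$ and $E\geq\frac{39}{32}-\frac12$.
\end{itemize}
In all cases, $E\geq\frac{13}{32}=3\cdot\frac{21}{160}+\frac1{80}$.

Let $\varphi$ be the convolution of $\varphi_0-\frac{21}{160}$ with a nonnegative mollifier. As the support of the mollifier shrinks to a point, the solutions of~\eqref{eq:crit} for~$\varphi$ accumulate only on the solutions for~$\varphi_0$ just listed. Since $\frac1{80}>\frac1{100}$, a narrow enough mollifier does the job.
\end{proof}

We fix such a function and put $M=3\max|\varphi|+\frac12\max|\varphi'|^2$.

\section{Corrugations along three meridians} \label{sec:construct}

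Fix $r\in(0,1)$. The perturbation is designed to act on the great circles with $|\zeta|\leq r$. For $h>0$ small, choose smooth radial functions $\chi$ and~$b$ on~$\R^2$ such that
\begin{itemize}
\item $0\leq\chi\leq1$, with $\chi=1$ for $|\zeta|\leq r-h$ and $\chi=0$ for $|\zeta|\geq r$;
\item $b=-\frac1{100}$ for $|\zeta|\leq r-2h$, $b=M$ for $r-h\leq|\zeta|\leq r$, and $b=0$ for $|\zeta|\geq r+h$, with $b$ monotone in the two remaining ranges.
\end{itemize}
We take $h$ so small that
\begin{equation} \label{eq:negative}
\int_{\R^2} b \, N^{-6} \, d\zeta < 0.
\end{equation}

The Funk transform maps the smooth even functions on~$S^2$ onto the smooth functions on the projective plane of great circles, \cf~\cite{gui76}. So there is a smooth function~$v$ on~$S^2$ with
\begin{equation} \label{eq:funk}
\int_{C_\zeta} v = \frac{2}{\sqrt3}\,\frac{b(\zeta)}{N},
\end{equation}
and with zero integral over the great circles through the poles. This will be the slowly varying part of the perturbation.

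The oscillating part is given by the filtered backprojection formula for the planar Radon transform. Put
$$
K(y,q)=\frac{2}{\sqrt3}\,\frac{1+y^2}{1+y^2+q^2}\,\chi(y,q), \qquad \psi(\theta)=\sum_{k\in\Z}|k|\,\hat\varphi(k)\,e^{2\pi ik\theta},
$$
and
$$
w(\sigma,\theta,y)=\int_\R K(y,q)\,\psi(\theta-q\sigma)\,dq.
$$

\begin{lemma} \label{lem:w}
The function~$w$ is smooth, is $1$-periodic with mean zero in~$\theta$, and vanishes for $|y|\geq r$. Moreover:
\begin{enumerate}
\item $w$ and its derivatives decay faster than any power of~$|\sigma|$, uniformly in $(\theta,y)$;
\item $\displaystyle\int_\R w(\sigma,\theta+q\sigma,y)\,d\sigma=K(y,q)\,\varphi(\theta)$ for all $\theta$, $y$, $q$;
\item $|w_\sigma|+|w_\theta|\leq C_0\,r$, where $C_0$ depends only on~$\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function~$\psi$ is smooth with mean zero, so it has periodic primitives of every order. Repeated integration by parts in~$q$ gives~(1). For $k\neq0$, Fourier inversion yields
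$$
\int_\R\Big(\int_\R K(y,q')\,|k|\,e^{2\pi ik(q-q')\sigma}\,dq'\Big)d\sigma=K(y,q).
$$
Summing over~$k$ and using $\hat\varphi(0)=0$, we get~(2). Finally, (3) holds because $0\leq K\leq\frac2{\sqrt3}$ and $K$ vanishes for $|q|\geq r$.
\end{proof}

Let $s_j=\frac{2\pi j}{3}$ for $j=1,2,3$, and let $\eta$ be a smooth cut-off function supported in $(-1,1)$ and equal to~$1$ near zero. For $\lambda>0$ small, we define
\begin{equation} \label{eq:u}
u=u_\lambda=\lambda\sum_{j=1}^3\eta(s-s_j)\;w\Big(\frac{s-s_j}{\lambda},\frac y\lambda,y\Big)+\lambda^2v.
\end{equation}
This is a smooth function on~$S^2$. By Lemma~\ref{lem:w},
\begin{equation} \label{eq:C1}
\limsup_{\lambda\to0}\|u_\lambda\|_{C^1}\leq C_1\,r,
\end{equation}
where $C_1$ does not depend on~$r$. From now on, constants may depend on all the choices above, but not on~$\lambda$ or on the geodesic under consideration. With $\varrho(s)=\sum_j(1+|s-s_j|/\lambda)^{-3}$, we also have
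\begin{equation} \label{eq:dom}
|u|\leq C(\lambda\varrho+\lambda^2) \qquad \mbox{and} \qquad |du|\leq C(\varrho+\lambda^2).
\end{equation}

\begin{lemma} \label{lem:area}
There is $c>0$ such that $\area(S^2,g_{u_\lambda})=4\pi-c\lambda^2+O(\lambda^3)$.
\end{lemma}

\begin{proof}
The area element of~$g_u$ is $(1+u\cos^2\vartheta+O(u^2))\,dA_\can$. By~\eqref{eq:dom}, the integral of~$u^2$ is~$O(\lambda^3)$. The first sum in~\eqref{eq:u} is $O(\lambda^2)$ in the $L^1$-norm. Since $w$ has mean zero in~$\theta$, an integration by parts in~$y$ shows that its contribution is~$O(\lambda^3)$.

It remains to see that $\int v\cos^2\vartheta\,dA_\can<0$. For the round metric, the mean of~$p_s^2$ over the unit covectors at a point is $\frac12\cos^2\vartheta$. Our integral is therefore a positive multiple of the mean, over all great circles~$C$, of $p_s^2\int_Cv$. On~$C_\zeta$ we have $p_s=1/N$, and the invariant measure on great circles is $N^{-3}d\zeta$. So the sign is given by \eqref{eq:funk} and~\eqref{eq:negative}.
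\end{proof}

\section{Closed geodesics of the corrugated spheres} \label{sec:closed}

We now show that the loss of area is not accompanied by a comparable loss of length.

\begin{proposition} \label{prop:scg}
As $\lambda\to0$, we have $\scg(S^2,g_{u_\lambda})\geq2\pi-o(\lambda^2)$.
\end{proposition}

\begin{proof}
Take a sequence $\lambda\to0$ and, for each term, a closed geodesic~$\gamma$ of~$g_{u_\lambda}$. We will find a subsequence along which $\length(\gamma)\geq2\pi-o(\lambda^2)$. The great circles through the poles have length~$2\pi$, so we may assume that $p_s>0$.

By \eqref{eq:speed} and~\eqref{eq:dom}, the integral of $|\zeta'|/N$ over one turn is~$O(\lambda)$. If $\gamma$ makes $n\geq2$ turns, Lemma~\ref{lem:length} gives $\length(\gamma)\geq n(2\pi-C\lambda)>2\pi$. Hence we may assume that $n=1$.

Let $N_0$ be the value of~$N$ at $s=0$. The loop~$\zeta$ has length $O(\lambda N_0)$, so its convex hull lies in the region $N\geq N_0/2$. By Stokes' formula, $\oint\beta=O(\lambda^2/N_0)$. The last integral in Lemma~\ref{lem:length} obeys the same bound. This settles the case where $N_0\to\infty$.

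We are left with the case where $\zeta$ converges uniformly to a point $\zeta_\infty\in\R^2$. Below, $N$, $\chi$ and~$b$ are evaluated at~$\zeta_\infty$ in all the limits. Let $e_j$ and~$e_j^\perp$ be the values of $e$ and~$e^\perp$ at~$s_j$, and write $\zeta_\infty=y_je_j+q_je_j^\perp$. After extraction, $y(s_j)/\lambda$ converges modulo~$1$ to some $t_j\in\R/\Z$. Since $y'=\omega q$, we have
\begin{equation} \label{eq:phase}
\frac{y(s_j+\lambda\sigma)}{\lambda}\longrightarrow t_j+q_j\sigma \pmod 1
\end{equation}
locally uniformly in~$\sigma$. \\

\noindent\emph{The motion of~$\zeta$.}
Let $I_j=[s_j-\frac\pi3,s_j+\frac\pi3]$. In the integral of~\eqref{eq:zeta} over~$I_j$, the terms containing $\omega-1$ or~$\lambda^2v$ contribute~$O(\lambda^2)$. For the others, we substitute $s=s_j+\lambda\sigma$ and apply dominated convergence, using \eqref{eq:dom} and~\eqref{eq:phase}. This gives
$$
\frac1\lambda\int_{I_j}\zeta'\,ds\longrightarrow e_j^\perp\int_\R\Big(w_\theta-\frac{q_j}{1+y_j^2}\,w_\sigma\Big)(\sigma,t_j+q_j\sigma,y_j)\,d\sigma.
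$$
Along this line, $w_\sigma+q_jw_\theta$ is a total derivative. By Lemma~\ref{lem:w}(2), the limit equals
$$
\frac{N^2}{1+y_j^2}\,K(y_j,q_j)\,\varphi'(t_j)\,e_j^\perp=\frac2{\sqrt3}\,\chi\,\varphi'(t_j)\,e_j^\perp.
$$
These three vectors add up to zero because $\zeta$ is a loop. The only linear relation between the~$e_j^\perp$ is that their sum vanishes. Hence
\begin{equation} \label{eq:Z}
\chi\,\varphi'(t_1)=\chi\,\varphi'(t_2)=\chi\,\varphi'(t_3)=:Z.
\end{equation}

On~$I_j$, we have $|\langle e^\perp,e_j\rangle|\leq|s-s_j|$. So \eqref{eq:zeta} and~\eqref{eq:dom} also give
\begin{equation} \label{eq:straight}
\int_{I_j}|\langle\zeta',e_j\rangle|\,ds=O(\lambda^2).
\end{equation}
Let $V_j=\zeta(s_j-\frac\pi3)$, with indices taken modulo~$3$. We have shown that
$$
V_{j+1}-V_j=\tfrac2{\sqrt3}\,\lambda Z\,e_j^\perp+o(\lambda).
$$
By~\eqref{eq:straight}, $y(s_j)=\langle V_j,e_j\rangle+O(\lambda^2)$. Since $e_1+e_2+e_3=0$, it follows that
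$$
\sum_jy(s_j)=\tfrac2{\sqrt3}\,\lambda Z\,\big(\langle e_1^\perp,e_2+e_3\rangle+\langle e_2^\perp,e_3\rangle\big)+o(\lambda)=\lambda Z+o(\lambda).
$$
Dividing by~$\lambda$, we obtain
\begin{equation} \label{eq:sum}
t_1+t_2+t_3\equiv Z\pmod 1.
\end{equation}

\noindent\emph{The length of~$\gamma$.}
The arc $\zeta(I_j)$ has length~$O(\lambda)$ and satisfies~\eqref{eq:straight}. The signed area between this arc and its chord is thus~$O(\lambda^3)$. Up to~$o(\lambda)$, the triangle $V_1V_2V_3$ is equilateral with side $\frac2{\sqrt3}\lambda|Z|$, and it is positively oriented for both signs of~$Z$. Therefore,
$$
\oint_\zeta\beta=\frac{\lambda^2Z^2}{\sqrt3\,N^3}+o(\lambda^2).
$$

The arclength of~$C_\zeta$ is $N\,ds/(1+y^2)$. Dominated convergence, Lemma~\ref{lem:w}(2) and~\eqref{eq:funk} show that
$$
\frac1{\lambda^2}\int_0^{2\pi}\frac{u\,ds}{N(1+y^2)}\longrightarrow\frac{2}{\sqrt3\,N^3}\Big(\chi\sum_j\varphi(t_j)+b\Big),
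$$
while $\int u^2\,ds=O(\lambda^3)$. Lemma~\ref{lem:length} now yields
$$
\length(\gamma)=2\pi+\frac{2\lambda^2}{\sqrt3\,N^3}\Big(\chi\sum_j\varphi(t_j)-\frac{Z^2}{2}+b\Big)+o(\lambda^2).
$$

We claim that the expression in parentheses is nonnegative. If $|\zeta_\infty|\leq r-h$, then $\chi=1$ and $b\geq-\frac1{100}$. The relations \eqref{eq:Z} and~\eqref{eq:sum} are then those of Lemma~\ref{lem:profile}, and the claim follows. If $r-h\leq|\zeta_\infty|\leq r$, then $b=M$, and the claim follows from the definition of~$M$. If $|\zeta_\infty|\geq r$, then $\chi=Z=0$ and $b\geq0$.
\end{proof}

\section{Non-extremality of the round sphere} \label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Fix a $C^1$-neighborhood of~$g_\can$. By~\eqref{eq:C1}, we can choose~$r$ so that it contains $g=g_{u_\lambda}$ for all small~$\lambda$. From Lemma~\ref{lem:area} and Proposition~\ref{prop:scg}, we get
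$$
\scg(S^2,g)^2-\pi\,\area(S^2,g)\geq\pi c\,\lambda^2-o(\lambda^2),
$$
which is positive for $\lambda$ small enough.
\end{proof}

\begin{remark}
The corrugations have height of order~$\lambda$ and wavelength~$\lambda$. Their effect on lengths is thus of order~$\lambda^2$, like the square of the deflection that they cause. This is what allows the critical values in Lemma~\ref{lem:profile} to stay above the mean. It also makes the curvature large, as it has to be far from pinched by~\cite{ABHS17}.
\end{remark}

\section{Finsler spheres} \label{sec:finsler}

In this section, we prove Theorem~\ref{theo:finsler}. Put $L=\scg(S^2,F_0)$.

Suppose first that some unit vector is not tangent to a closed geodesic of length~$L$. We argue as in~\cite{APB}, and decrease~$F_0$ slightly, in the smooth topology, on a small conical neighborhood of this vector and of its opposite. By compactness, the closed geodesics entering this neighborhood are longer than~$L$, and the others are unchanged. So $\scg$ is preserved while the area decreases.

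We can thus assume that $F_0$ is Zoll, that is, all its geodesics are closed with least period~$L$. We will insert a thin ribbon in the shape of a trefoil along one of them. The effect on the geodesic flow is close in spirit to the examples of~\cite{ABHS18b}.

\begin{lemma} \label{lem:zoll}
We have $\area(S^2,F_0)=L^2/\pi$. Every geodesic~$\gamma_0$ is simple and is crossed exactly twice by every other geodesic. There are coordinates $(s,y)$ near $\gamma_0=\{y=0\}$, with $s\in\R/2\pi\Z$, in which a graph $y=y(s)$ has length
$$
L+\frac12\int_0^{2\pi}(y'^2-y^2)\,ds+O(\|y\|_{C^1}^3).
$$
The Euler-Lagrange operator has the form $\Pi\cdot(y''+y+R)$, where $\Pi$ and~$R$ are functions of $(s,y,y')$ with $\Pi=1+O(|y|+|y'|)$ and $R=O(y^2+y'^2)$.
\end{lemma}

\begin{proof}
The geodesic flow is a free circle action on~$\R P^3$. Its orbit space is a sphere of symplectic area~$2L$, which gives the area of~$F_0$, \cf~\cite{wei74}. By Crofton's formula, the number of crossings with~$\gamma_0$ has integral~$4L$ over this sphere. By reversibility, all the crossings are transverse, except for the two orientations of~$\gamma_0$ itself. The number of crossings is therefore constant, and equal to two.

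The Jacobi fields along~$\gamma_0$ are periodic, so they vanish at least twice. A nearby geodesic crosses~$\gamma_0$ near each zero of the corresponding Jacobi field, and twice near each self-intersection of~$\gamma_0$. Hence $\gamma_0$ is simple and the Jacobi fields have exactly two zeros.

Let $J_1$, $J_2$ be two independent Jacobi fields. Take for~$s$ the argument of $J_1+iJ_2$, and divide the transverse coordinate by $|J_1+iJ_2|$. The Jacobi fields become $\cos s$ and~$\sin s$, so the second variation is a positive constant times $\int(y'^2-y^2)\,ds$. Rescaling~$y$ makes this constant equal to~$1$.
\end{proof}

Let $\varepsilon>0$ be small and $\kappa>0$ be a small fixed constant. Put
$$
\delta=\varepsilon^{5/4}, \qquad x=\kappa\delta, \qquad f(s)=\varepsilon\cos(3s/2) \quad \mbox{for } s\in\R/4\pi\Z.
$$
Let $\mu$ be a smooth even probability density on~$\R$ which is nonincreasing on~$\R_+$, constant on $[-\delta,\delta]$ and zero beyond $\delta+\varepsilon^5$. Let $A$ be a smooth even convex function with $A(p)=|p|$ for $|p|\geq\tau$. The number $\tau>0$ is chosen last, as small as needed. Since $f(s+2\pi)=-f(s)$, the function $h=y-f(s)$ has two determinations~$h_\pm$ near~$\gamma_0$. We define
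$$
F=F_0+x\sum_\pm\mu(h_\pm)\,|ds|\,A\Big(\frac{dh_\pm}{ds}\Big).
$$
Each added term is convex, and it equals $x\mu(h_\pm)|dh_\pm|$ wherever $|dh_\pm|\geq\tau|ds|$. So $F$ is a smooth Finsler metric with $F_0\leq F\leq(1+C\kappa)F_0$, where $C$ depends only on~$F_0$. We choose $\kappa$ with $C\kappa\leq\rho$.

\begin{lemma} \label{lem:Farea}
We have $\pi\,\area(S^2,F)=L^2+8Lx+12x^2+O(x\varepsilon^2)$.
\end{lemma}

\begin{proof}
Let $B^*$ be the dual unit disk of~$F_0$ at a point, and $a_\pm=x\mu(h_\pm)\,dh_\pm$. As $\tau\to0$, the dual unit disk of~$F$ converges to $B^*+[-a_+,a_+]+[-a_-,a_-]$. The area of this set exceeds that of~$B^*$ by
$$
4\sum_\pm\max_{\xi\in B^*}|\xi\wedge a_\pm|+4\,|a_+\wedge a_-|.
$$
The level curves of~$h$ in the ribbon make two turns and have $F_0$-length $2L+O(\varepsilon^2)$. By the coarea formula, the first term integrates to $4x(2L+O(\varepsilon^2))$. The map $(h_+,h_-)$ takes each value near the origin three times, so the second term integrates to~$12x^2$.
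\end{proof}

\begin{lemma} \label{lem:Fscg}
We have $\scg(S^2,F)\geq L+4x-O(\varepsilon^{11/4})$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a closed geodesic of~$F$ of length at most $L+4x$. Let $U$ be the set of tangent vectors with $|y|\leq2\varepsilon$ and $|dy|\leq2\varepsilon|ds|$. Outside~$U$, the difference $F-F_0$ is locally a closed one-form. If $\gamma$ avoids~$U$, it is therefore a geodesic of~$F_0$ which goes twice across the annulus $|y|\leq2\varepsilon$. Each passage costs an extra length~$2x$, and we are done.

Assume now that $\gamma$ meets~$U$. Near~$U$, it is a graph satisfying
\begin{equation} \label{eq:EL}
\Pi\cdot(y''+y+R)+\Phi(s)+\Phi(s+2\pi)=0,
\end{equation}
where $h(s)=y(s)-f(s)$ and
$$
\Phi=x\big(\mu(h)A'(h')\big)'-x\mu'(h)A(h')=x\mu(h)A''(h')\,h''+O(\varepsilon^5).
$$
The function~$\Phi$ vanishes unless $|h|\leq2\delta$ and $|h'|\leq\tau$. This cannot happen at both $s$ and~$s+2\pi$, since $f$ and~$f'$ would both be much smaller than~$\varepsilon$. Where it happens, \eqref{eq:EL} gives $h''=\frac54f-h-R-\Phi/\Pi$. Solving for~$\Phi$, we find
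\begin{equation} \label{eq:force}
\Phi=\nu\cdot(\tfrac54f-h)+O(\varepsilon^2),
\end{equation}
where $0\leq\nu\leq1$ and $\nu=0$ when $|h|>2\delta$. In particular, $\Phi=O(\varepsilon)$. By Gronwall's lemma, $\gamma$ remains a graph with $\|y\|_{C^1}=O(\varepsilon)$. In view of its length, it closes up after one turn. We regard $h$ and~$\Phi$ as functions on~$\R/4\pi\Z$.

From \eqref{eq:EL} and~\eqref{eq:force}, we derive
$$
\int_0^{2\pi}(y'^2-y^2)\,ds=\int_0^{4\pi}\nu\,(f+h)(\tfrac54f-h)\,ds+O(\varepsilon^3).
$$
The last integrand is nonnegative where $|f|\geq2\delta$. The remaining set has measure $O(\delta/\varepsilon)$, and the integrand is $O(\delta^2)$ on it. So the $F_0$-length of~$\gamma$ is at least $L-O(\varepsilon^{11/4})$.

We claim that $h$ takes every regular value $a\in(-\delta,\delta)$ at least four times. Since $A(p)\geq|p|$, the added length is then at least $4x\int_{-\delta}^\delta\mu\geq4x(1-\varepsilon^3)$, and the lemma follows.

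Suppose the claim fails. Up to reversing all signs, the set $I=\{h<a\}$ is empty or is an open arc of length at most~$2\pi$. If $s\in I$, then $s+2\pi\notin I$, so $2f(s)=h(s+2\pi)-h(s)>0$. Thus $I$ lies under a single positive arch of~$f$. Hence $y\geq|f|-\delta$ over two of the three arches of~$|f|$, and $y\geq-|f|-\delta$ over the third. This gives
\begin{equation} \label{eq:mean}
\int_0^{2\pi}y\,ds\geq\tfrac43\,\varepsilon-2\pi\delta.
\end{equation}

On~$I$ we have $f>0$, so $\int_I\Phi\geq-C\delta$ by~\eqref{eq:force}. On the complement~$J$ of~$I$ we have $h>-\delta$, so $\mu'(h)\leq0$. If $I$ is empty, this shows that $\int_J\Phi\geq0$. Otherwise, $\mu(h)=\mu(0)$ at both ends of~$J$. Moreover, $\mu(h)$ vanishes somewhere in~$J$, because $h\geq2\varepsilon-\delta$ at a point~$s$ with $f(s)=-\varepsilon$ and $s+2\pi\notin I$. Since $|A'|\leq1$, we again obtain
$$
\int_J\Phi\geq-2x\mu(0)+x\int_J|(\mu(h))'|\geq0.
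$$
Integrating~\eqref{eq:EL}, we conclude that $\int_0^{2\pi}y=-\int_0^{4\pi}\Phi+O(\varepsilon^2)\leq C\delta$. This contradicts~\eqref{eq:mean} for $\varepsilon$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:finsler}]
Only the Zoll case remains. Lemmas \ref{lem:Farea} and~\ref{lem:Fscg} give
$$
\scg(S^2,F)^2-\pi\,\area(S^2,F)\geq4x^2-O(\varepsilon^{11/4})=4\kappa^2\varepsilon^{5/2}-O(\varepsilon^{11/4}),
$$
which is positive for $\varepsilon$ small. The quotient of~$F$ is thus less than~$\frac1\pi$, which is the quotient of~$F_0$.
\end{proof}

\section{The Finsler Calabi-Croke sphere} \label{sec:CC}

Let $\Lambda\subset\R^2$ be the lattice spanned by the sixth roots of unity. The Calabi-Croke sphere is, up to scale, the quotient of $\T^2=\R^2/\Lambda$ by the rotation of order three. We follow the covering method of~\cite{sab10}, and take the symmetry of the lifted metric into account.

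\begin{proof}[Proof of Theorem~\ref{theo:CC}]
Lift~$F$ to~$\T^2$. A shortest noncontractible loop of the torus projects to a closed geodesic of the sphere, so $\sys(\T^2)\geq\scg(S^2,F)$. It is enough to prove that
\begin{equation} \label{eq:torus}
\area(\T^2)\geq\frac{9}{4\pi}\,\sys(\T^2)^2.
\end{equation}
We can enlarge the metric equivariantly on small disks around the ramification points to make it smooth, with an arbitrarily small increase of area. So we may assume that it is smooth and that $\sys(\T^2)=1$.

By a theorem of D.~Burago and S.~Ivanov~\cite{BI}, see also~\cite[Theorem~5.1]{BG}, the area of a Finsler two-torus is at least the area of the flat torus defined by its stable norm. The stable norm is at least~$1$ on the nonzero vectors of~$\Lambda$, since the systole of a two-torus agrees with its stable systole. It is invariant under the rotation of order three and under~$-\mathrm{id}$.

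Its dual unit disk therefore contains a point of Euclidean norm at least~$1$, together with all its images under the rotation of order six. Hence this disk has Euclidean area at least~$\frac{3\sqrt3}{2}$. As $\Lambda$ has covolume~$\frac{\sqrt3}{2}$, the inequality~\eqref{eq:torus} follows.

For the optimality, consider the norm whose dual unit disk is the convex hull of the sixth roots of unity. Approximate it by smooth strongly convex norms with the same symmetries. These descend to the sphere, with areas tending to~$\frac{3}{4\pi}$. In the limit norm, the nonzero vectors of~$\Lambda$ have length at least~$1$, and two distinct lifts of vertices lie at distance at least~$\frac12$. A closed geodesic which passes through the vertices at most once lifts to a segment whose endpoints differ by a nonzero vector of~$\Lambda$. Any other closed geodesic contains two segments joining vertices. So $\liminf\scg\geq1$ along the approximation.
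\end{proof}

\end{document}
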